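\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\col}{\mathrm{col}}

\title{The Fatou Property Fails for Non-Negative Algebraic Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Fliess, a weighted automaton with non-negative rational weights and integer values is equivalent to one with natural weights.
We show that the theorem has no analogue for context-free grammars: there is an inherently ambiguous language with a grammar that gives each of its words exactly two parse trees.
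More generally, the numbers $m$ for which a language has a grammar with exactly $m$ parse trees per word can form any additive subsemigroup of the positive integers.
\end{abstract}

\section{Introduction}

A weighted automaton or grammar may use fractions internally and still assign an integer to every word.
It is then natural to ask whether the fractions are needed.
A semiring $B$ is called a \emph{Fatou extension} of a subsemiring $A$ if every series that is definable with weights from $B$ and takes its values in $A$ is definable with weights from $A$.
For rational series, those of weighted automata, the main cases were settled by the 1970s.
In particular, Fliess showed that $\Q_+$ is a Fatou extension of $\N$~\cite{Fliess75}.
For algebraic series, those of weighted context-free grammars~\cite{SS78,KS86,PS09}, the corresponding statement has, as far as we know, been neither proved nor refuted.
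We refute it, already for linear grammars and series with values in $\{0,1\}$.
We also show that $\R_+$ is not a Fatou extension of $\Q_+$ for algebraic series.

The question has a formulation that does not mention weights.
Suppose a grammar gives every word of its language exactly two parse trees.
For the purpose of counting words or sampling them uniformly, such a grammar is as good as an unambiguous one.
Can one of the two trees be discarded, so that the language is unambiguous?
Our counterexample shows that it cannot.
In fact, we determine all possibilities for the set of constant multiplicities with which a language can be generated.

\medskip\noindent
\textbf{Techniques}:
The first idea turns the question into a finite one.
We consider words $a_1^{x_1}\cdots a_{2n}^{x_{2n}}$, pair up the exponents by chords, and let every chord contribute one bit, the outcome of comparing its two exponents.
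A grammar can check the bits of any set of non-crossing chords.
We show that it can do nothing else, even when parse trees are counted.
Grammars thus correspond to tilings of a Boolean function by certain subcubes, and $m$ parse trees per word correspond to an $m$-fold tiling.

The second idea is to read six bits as the results of a tournament among four players.
The tournaments without an overall winner cannot be tiled.
They become tileable once we add the tournaments won by any one player.
This expresses a covering constraint, and the constraint stays exact for $m$-fold tilings.

The third idea is to arrange many tournaments in a grid, where the covering constraints compete for common resources.
Such grids simulate systems of linear equations.
Integer solutions become $1$-fold tilings, and fractional solutions become multiple tilings.

\medskip\noindent
\textbf{Related Work}:
The subject goes back to Fatou's lemma on rational functions with integer Taylor coefficients~\cite{Fatou04}.
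For rational series in non-commuting variables, field extensions are Fatou extensions~\cite{Fliess74}, and so are $\Q$ over $\Z$ and $\Q_+$ over $\N$, while $\R_+$ over $\Q_+$ is not~\cite{Reutenauer77}.
We refer to~\cite[Chapter~7]{BR11} for these results and to~\cite{FV22} for tree series.

Inherently ambiguous languages were discovered by Parikh~\cite{Parikh66}.
Bounded context-free languages are described by stratified semilinear sets~\cite{GS66}, and Ginsburg and Ullian characterized the unambiguous ones~\cite{GU66}.
Our Lemma~\ref{lem:planar} is one direction of their theorem with multiplicities added.
Recently, Cadilhac encoded the solvability of polynomial equations over $\Q$ into the question whether a semilinear set is stratified~\cite{Cadilhac26}.
Another line of work proves inherent ambiguity from generating series.
It started with the Chomsky--Sch\"utzenberger theorem~\cite{CS63} and Flajolet's transcendence arguments~\cite{Flajolet87}, and was continued for bounded languages by Makarov~\cite{Makarov21} and Koechlin~\cite{Koechlin22}.
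Our examples mark a limit for this approach.
They satisfy every necessary condition for unambiguity that is preserved by integer linear combinations of series, and every one that is preserved by division by a positive integer.

Our tilings are a restricted form of the conical juntas from query complexity~\cite{GLMWZ16}.
The four winner subcubes of a tournament are a known configuration.
They form the unextendible product basis \emph{Shifts} of Bennett et al.~\cite{BDMSST99}, or equivalently a non-extensible cube packing in dimension three~\cite{DIP07}.
What we add is the counting inequality in Lemma~\ref{lem:tournament} and the grid construction.

\medskip\noindent
\textbf{Structure}:
Section~\ref{sec:outline} states the results and reduces the main theorem to two propositions.
Section~\ref{sec:transfer} proves the first, and Section~\ref{sec:simulation} the second.
Section~\ref{sec:empty} treats the one case of the main theorem that needs an unbounded language.
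Section~\ref{sec:reals} is about real weights.

\section{Proof Outline}\label{sec:outline}

We write $\Q_+$ and $\R_+$ for the non-negative rationals and reals, and $0\in\N$.
Let $A$ be a subsemiring of $\R$.
An \emph{$A$-weighted grammar} is a context-free grammar whose rules carry non-zero weights from $A$ and in which every word has finitely many parse trees.
The weight of a parse tree is the product of the weights of its rules.
The \emph{series} of the grammar maps a word to the total weight of its parse trees, and such series are called \emph{$A$-algebraic}.
All algebraic series we construct vanish on the empty word, and for these the definition agrees with the one by proper algebraic systems~\cite{KS86}.
A rule of weight $k\in\N$ can be replaced by $k$ alternatives that pass through fresh non-terminals.
Hence, a series is $\N$-algebraic if and only if it counts the parse trees of an ordinary grammar.

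Let $\chi_L$ be the characteristic series of a language $L$.
The \emph{spectrum} of $L$ is
\[
\spec(L)\ =\ \{\,m\geq 1 \mid m\cdot\chi_L \text{ is $\N$-algebraic}\,\}\ .
\]
So $m\in\spec(L)$ means that some grammar for $L$ has exactly $m$ parse trees per word, and $L$ is unambiguous if and only if $1\in\spec(L)$.
By taking unions of grammars, we see that spectra are closed under addition.
The main theorem says that this is the only constraint.

\begin{theorem}\label{thm:main}
Let $M$ be a set of positive integers that is closed under addition.
There is a context-free language $L$ with $\spec(L)=M$ such that $\chi_L$ is both $\Q_+$-algebraic and $\Z$-algebraic.
If $M\neq\emptyset$, then $L$ can be chosen linear and contained in $a_1^+\cdots a_k^+$.
\end{theorem}

With $M$ the set of positive even numbers, we obtain the following.
The case $M=\emptyset$ shows that it does not even help to multiply the series by a constant.

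\begin{corollary}
$\Q_+$ is not a Fatou extension of $\N$ for algebraic series.
\end{corollary}

The companion result for the reals is much easier, because it can be reduced to the rational case.

\begin{theorem}\label{thm:reals}
$\R_+$ is not a Fatou extension of $\Q_+$ for algebraic series.
\end{theorem}

We introduce the objects behind Theorem~\ref{thm:main}.
Two pairs of numbers $\alpha<\gamma$ and $\beta<\delta$ \emph{interleave} if $\alpha<\beta<\gamma<\delta$ or $\beta<\alpha<\delta<\gamma$.
A \emph{diagram} consists of positions $1,\dots,2n$ and chords $1,\dots,n$.
Chord $e$ has two ends $l(e)<r(e)$, and every position is an end of exactly one chord.
Two chords \emph{cross} if their ends interleave.
The diagram is \emph{two-sided} if $l(e)\leq n<r(e)$ for all $e$.

We treat chords as Boolean variables.
A \emph{box} is the indicator function of a subcube of $\{0,1\}^n$ that is obtained by fixing the values of pairwise non-crossing chords.
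A \emph{tiling} of $f\colon\{0,1\}^n\to\N$ is a way to write $f$ as a finite sum of boxes, with repetitions allowed.
If there is one, we call $f$ \emph{tileable}.

For $x\in\N^{k}$, let $w(x)=a_1^{x_1}\cdots a_k^{x_k}$.
For $x\in\N^{2n}$, define $\sigma(x)\in\{0,1\}^n$ by $\sigma(x)_e=1$ if and only if $x_{l(e)}>x_{r(e)}$.
The series $S_f$ maps $w(x)$ to $f(\sigma(x))$ whenever all entries of $x$ are positive, and it maps all other words to $0$.
Note that $f\mapsto S_f$ is linear.
If $f$ has values in $\{0,1\}$, then $S_f$ is the characteristic series of a language $L_f\subseteq a_1^+\cdots a_{2n}^+$.

\begin{proposition}[Transfer]\label{prop:transfer}
If $S_f$ is $\N$-algebraic, then $f$ is tileable.
Conversely, if the diagram is two-sided and $f$ is tileable, then $S_f$ counts the parse trees of a linear grammar.
\end{proposition}

It remains to control for which $m$ the function $m\cdot f$ is tileable.
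A \emph{system} is a finite set of equations of the form $x=m$, $x+x'=m$, or $x+x'+x''=m$, where $x,x',x''$ are unknowns and $m$ is a common parameter.
An \emph{$m$-solution} is a solution over $\N$ for the given value of $m$.

\begin{proposition}[Simulation]\label{prop:simulation}
For every system, there are a two-sided diagram and a function $f$ with values in $\{0,1\}$ such that $f$ is an integer linear combination of boxes and, for all $m\geq 1$, the function $m\cdot f$ is tileable if and only if the system has an $m$-solution.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $M\neq\emptyset$]
The semigroup $M$ has finitely many generators $g_1,\dots,g_p$: take the least element of $M$ in each residue class modulo $\min M$ that meets $M$.
Let $i(1),\dots,i(q)$ be a list that contains each index $i$ exactly $g_i$ times.
Consider the system
\[
\bar s_0=m,\qquad s_q=m,\qquad s_t+\bar s_t=m\quad(0\leq t\leq q),\qquad s_{t-1}+x_{i(t)}+\bar s_t=m\quad(1\leq t\leq q)\ .
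\]
The equations force $s_0=0$ and $s_t=s_{t-1}+x_{i(t)}$.
So an $m$-solution exists if and only if $m=\sum_i g_ix_i$ for some $x_i\in\N$.
For the function $f$ from Proposition~\ref{prop:simulation} and all $m\geq1$, we get
\[
m\in\spec(L_f)\qquad\text{iff}\qquad m\cdot f\text{ is tileable}\qquad\text{iff}\qquad m\in M\ .
\]
Fix $m\in M$.
Proposition~\ref{prop:transfer} gives a linear grammar for $m\cdot\chi_{L_f}$, and a fresh start rule of weight $1/m$ shows that $\chi_{L_f}$ is $\Q_+$-algebraic.
The series is $\Z$-algebraic because it is an integer combination of the $\N$-algebraic series $S_b$, with $b$ a box.
\end{proof}

\section{Transfer}\label{sec:transfer}

We begin with the easy direction of Proposition~\ref{prop:transfer}.
For the other direction, we describe the parse trees of a grammar by linear sets, and then evaluate these sets on well-chosen test vectors.

\subsection{From Boxes to Grammars}

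Let the diagram be two-sided.
By linearity, it suffices to give an unambiguous linear grammar for $L_b$, where $b$ is a box.
The chords fixed by $b$ do not cross, so they are nested.
The grammar works from the outside to the inside.
A non-terminal $X_{i,j}$ generates the part of the word that belongs to positions $i,\dots,j$, and the start symbol is $X_{1,2n}$.
If $i>j$, the only rule is $X_{i,j}\to\varepsilon$.
Otherwise, we use the first case that applies.
\begin{itemize}
\item Position $i$ is not an end of a fixed chord. The rules are $X_{i,j}\to a_iX_{i,j}\mid a_iX_{i+1,j}$.
\item Position $j$ is not an end of a fixed chord. The rules are $X_{i,j}\to X_{i,j}a_j\mid X_{i,j-1}a_j$.
\item Positions $i$ and $j$ are the two ends of a fixed chord. The rules are $X_{i,j}\to a_iX_{i,j}a_j\mid a_iYa_j$ with $Y$ fresh.
If the chord is fixed to $1$, we add $Y\to a_iY\mid a_iX_{i+1,j-1}$.
If it is fixed to $0$, we add $Y\to Ya_j\mid X_{i+1,j-1}$.
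\end{itemize}
Since the fixed chords are nested, one of the cases applies to every $X_{i,j}$ we reach.
The exponents of a word determine how often each rule is applied, so the grammar is unambiguous.

\subsection{From Grammars to Linear Sets}

A \emph{planar set} is a set $c+\N p_1+\dots+\N p_t$ with $c,p_1,\dots,p_t\in\N^k$ such that the periods $p_i$ are linearly independent, each period has at most two non-zero entries, and the supports of no two periods interleave.

\begin{lemma}\label{lem:planar}
Let $G$ be a grammar with $L(G)\subseteq a_1^*\cdots a_k^*$ in which every word has at most $B$ parse trees.
There is a finite list of planar sets such that, for all $x\in\N^k$, the number of parse trees of $w(x)$ is the number of entries of the list that contain $x$.
\end{lemma}

\begin{proof}
A \emph{loop} for a non-terminal $X$ is the tree of a derivation $X\to^+uXv$ with terminal words $u$ and $v$.
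The leaf $X$ is its \emph{hole}, and $P(T)$ is the result of plugging a tree $T$ into the hole of the loop $P$.
The loop is \emph{elementary} if $X$ does not occur strictly between the root and the hole.
Note that a word of $L(G)$ is determined by its Parikh vector.
We may assume $L(G)\neq\emptyset$.

\emph{The start symbol $X$ has at most one elementary loop.}
Suppose $P\neq P'$ are two of them.
By iterating $P$, we find a parse tree $T$ with more nodes than each of $P$ and $P'$.
Arrange $h$ copies of $P$ and $h$ copies of $P'$ in a sequence $Q_1,\dots,Q_{2h}$, and form the tree $Q_1(Q_2(\cdots Q_{2h}(T)\cdots))$.
The path from the root to $T$ always moves to the child with the largest subtree.
Cutting this path at the occurrences of $X$ recovers the sequence.
So we obtain $\binom{2h}{h}$ different parse trees.
They have the same Parikh vector and hence the same yield.
This is impossible for large $h$.

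\emph{The parse trees form finitely many families.}
A \emph{family} is given by a parse tree, distinct nodes $\nu_1,\dots,\nu_t$ in it, and a loop $P_i$ for the label of each $\nu_i$.
Its member with parameter $h\in\N^t$ is obtained by inserting $h_i$ nested copies of $P_i$ at $\nu_i$, for all $i$.
We claim that there are finitely many families such that every parse tree arises from exactly one family and exactly one parameter.

The proof is by induction on the number of non-terminals.
Call a parse tree \emph{reduced} if the start symbol $X$ occurs only at the root.
A tree that is not reduced begins with an elementary loop.
So if there is no such loop, all parse trees are reduced.
Otherwise, with $P$ the unique elementary loop, every parse tree is $P^h(T)$ for a unique $h\in\N$ and a unique reduced $T$.
A reduced tree consists of a rule for $X$ and, for every occurrence of a non-terminal $Y$ on its right-hand side, an $X$-free tree with root $Y$.
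Consider a rule that is used in some reduced tree.
For each such $Y$, the grammar without $X$ and with start symbol $Y$ satisfies the assumptions of the lemma, as we see by fixing the other subtrees.
The induction hypothesis applies to it.
We obtain the families for $G$ by choosing a rule, choosing a family for each occurrence of a non-terminal in the rule, and adding the loop $P$ at the root if it exists.

\emph{Every family yields a planar set.}
Let $P_i$ derive $u_iY_iv_i$, let $p_i$ be the Parikh vector of $u_iv_i$, and let $c$ be the Parikh vector of the underlying tree.
The member with parameter $h$ has yield $w(c+\sum_ih_ip_i)$.
If the $p_i$ were linearly dependent, there would be more than $B$ parameters with the same yield.
Since $u_i^2$ and $v_i^2$ are factors of a word in $L(G)$, each of $u_i$ and $v_i$ is a power of a single letter.
So $p_i$ has at most two non-zero entries.
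Finally, consider the member with parameter $(1,\dots,1)$.
If the supports of $p_i$ and $p_j$ interleave, then, up to exchanging $i$ and $j$, its yield contains the four non-empty factors in the order $u_i,u_j,v_i,v_j$.
But two loops in a tree are either nested or side by side.

By independence of the periods, each vector in the planar set comes from exactly one member of the family.
The lemma follows.
\end{proof}

\subsection{From Linear Sets to Boxes}

Fix a diagram, not necessarily two-sided.
A planar set may involve several crossing chords in one inequality.
To neutralize this, we place the chords on different scales, so that one chord dominates in every inequality.
For an integer $T\geq2$ and $\sigma\in\{0,1\}^n$, the \emph{test vector} $x^\sigma$ is
\[
x^\sigma_{r(e)}\ =\ T^{n+e},\qquad\qquad x^\sigma_{l(e)}\ =\ T^{n+e}+(2\sigma_e-1)\,T^{e}\ .
\]
Its entries are positive multiples of $T$, and $\sigma(x^\sigma)=\sigma$.

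\begin{lemma}\label{lem:trace}
For every planar set $\Lambda\subseteq\N^{2n}$, there is $D\geq1$ such that, for all sufficiently large multiples $T$ of $D$, the indicator function of $\{\sigma\mid x^\sigma\in\Lambda\}$ is zero or a box.
\end{lemma}

\begin{proof}
Let $\lambda\neq0$ be a linear form on $\Q^{2n}$, and write $\lambda[\alpha]$ for its coefficient at position $\alpha$.
Then
\[
\lambda(x^\sigma)\ =\ \sum_e\bigl(\lambda[l(e)]+\lambda[r(e)]\bigr)\,T^{n+e}\ +\ \sum_e(2\sigma_e-1)\,\lambda[l(e)]\,T^e\ .
\]
Call $\lambda$ \emph{balanced} if $\lambda[l(e)]+\lambda[r(e)]=0$ for all $e$.
In that case, let $\lead(\lambda)$ be the largest $e$ with $\lambda[l(e)]\neq0$.
Whether or not $\lambda$ is balanced, $|\lambda(x^\sigma)|$ tends to infinity with $T$.
For large $T$, the sign of $\lambda(x^\sigma)$ is independent of $\sigma$ if $\lambda$ is not balanced.
If $\lambda$ is balanced, the sign depends only on $\sigma_{\lead(\lambda)}$ and changes with it.

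Let $\Lambda=c+\N p_1+\dots+\N p_t$.
If $t<2n$, some non-zero form is constant on $\Lambda$, so $\Lambda$ contains no test vector for large $T$.
Assume $t=2n$.
Let $\lambda_1,\dots,\lambda_t$ be the basis dual to $p_1,\dots,p_t$, and let $D$ be a common denominator of all coefficients of the $\lambda_i$.
A vector $x$ lies in $\Lambda$ if and only if $\lambda_i(x)-\lambda_i(c)\in\N$ for all $i$.
The numbers $\lambda_i(x^\sigma)$ are integers.
So if some $\lambda_i(c)$ is not an integer, $\Lambda$ contains no test vector.
Otherwise, for large $T$,
\[
x^\sigma\in\Lambda\qquad\text{iff}\qquad\lambda_i(x^\sigma)>0\ \text{ for all }i\ .
\]
The set of these $\sigma$ is empty, or it is a subcube that fixes exactly the chords $\lead(\lambda_i)$ with $\lambda_i$ balanced.
We have to show that no two of these chords cross.

Let $I$ be the set of indices $i$ for which $\lambda_i$ is not balanced.
Let $H$ be the graph on the positions whose edges are the two-element supports of the periods $p_i$ with $i\in I$.
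Consider a balanced form $\lambda=\lambda_j$.
It vanishes on $p_i$ for all $i\in I$.
We derive two facts.

\emph{(i) If $\lambda[\alpha]\neq0$, then $\lambda$ has non-zero coefficients on the whole connected component of $\alpha$ in $H$.}
Indeed, if $p_i$ with $i\in I$ has support $\{\alpha,\beta\}$, then $\lambda(p_i)=0$ implies that $\lambda[\alpha]$ and $\lambda[\beta]$ are both zero or both non-zero.

\emph{(ii) If $\lambda[l(e)]\neq0$, then $l(e)$ and $r(e)$ are connected in $H$.}
Let $d_e$ be the vector with entry $1$ at $l(e)$ and $r(e)$, and $0$ elsewhere.
All balanced forms vanish on $d_e$, so $d_e$ is a linear combination of the $p_i$ with $i\in I$.
Let $C$ be the component of $l(e)$, and obtain $\lambda'$ from $\lambda$ by setting the coefficients outside $C$ to zero.
The support of each $p_i$ with $i\in I$ lies inside $C$ or is disjoint from $C$.
Hence $\lambda'$ vanishes on these periods, and so on $d_e$.
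As $\lambda'[l(e)]\neq0$, this forces $r(e)\in C$.

Now let $\lambda$ and $\mu$ be balanced members of the dual basis, and suppose $e=\lead(\lambda)$ and $e'=\lead(\mu)$ cross.
By~(ii), $H$ contains a path $\pi$ between the ends of $e$ and a path $\pi'$ between the ends of $e'$.
Assume the paths have no common vertex.
An edge of $\pi'$ interleaves no edge of $\pi$, so all vertices of $\pi$ lie on the same side of it, either all between its ends or all outside.
Thus it does not interleave the ends of $e$.
As this holds for every edge of $\pi'$, all vertices of $\pi'$ lie on the same side of $e$.
This contradicts the crossing.
So the four ends lie in one component.
By~(i), $\lambda[l(e')]\neq0$ and $\mu[l(e)]\neq0$.
The definition of $\lead$ gives $e'\leq e$ and $e\leq e'$, but a chord does not cross itself.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Only the first statement is left.
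Let $S_f$ count the parse trees of $G$.
Since $f$ has a finite domain, $G$ has bounded ambiguity, and Lemma~\ref{lem:planar} gives planar sets $\Lambda_1,\dots,\Lambda_q$.
Choose $T$ such that Lemma~\ref{lem:trace} applies to all of them.
Then
\[
f(\sigma)\ =\ S_f(w(x^\sigma))\ =\ |\{\,i\mid x^\sigma\in\Lambda_i\,\}|
\]
writes $f$ as a sum of boxes.
\end{proof}

\section{Simulation}\label{sec:simulation}

Our diagrams have a simple shape.
The chords are partitioned into \emph{blocks}, every block is partitioned into non-empty \emph{groups}, and two chords cross if and only if they lie in the same block and in different groups.
Every such pattern is realized by a two-sided diagram.
To see this, note that two chords of a two-sided diagram cross if and only if their left ends and their right ends come in the same order.
We list the left ends block by block and, within a block, group by group.
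For the right ends, we reverse the order of the blocks, keep the order of the groups within each block, and reverse the order within each group.

A box is \emph{full} if it fixes exactly one entire group in each block.
Every box is a sum of full boxes, obtained by fixing further chords in all possible ways.
So tilings can be assumed to consist of full boxes.

\subsection{Tournaments}

Consider four players $0,1,2,3$.
There is one chord for each of the six games between them, and its value says who wins the game.
An assignment is thus a \emph{tournament}.
Two games without a common player form a block with two singleton groups.
A full box therefore fixes three games that pairwise share a player.
These are either the three games of one player, a \emph{star}, or the three games among three players, a \emph{triangle}.

Let $W_i$ be the full box of tournaments in which player $i$ is the \emph{winner}, meaning $i$ wins all three games.
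These four boxes are disjoint.
Let $N=1-W_0-W_1-W_2-W_3$ be the indicator function of the tournaments without a winner.

\begin{lemma}\label{lem:tournament}
\begin{enumerate}
\item[(a)] For every $i$, the function $N+W_i$ is tileable.
\item[(b)] If $N$ vanishes on a full box, then this box is one of the $W_i$.
\item[(c)] If $m,y_0,\dots,y_3\in\N$ and $mN+\sum_iy_iW_i$ is tileable, then $\sum_iy_i\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $N+W_i$ says that none of the three other players is the winner.
This holds in two mutually exclusive situations.
Either their triangle is a cycle, or one of them beats the other two and loses to $i$.
These are two triangles and three stars.

For (b) and (c), call a tournament \emph{bad} if it consists of a cycle on three players who all beat the fourth.
There are $8$ bad tournaments, and none of them has a winner.
Every full box contains $8$ tournaments, with the following counts.
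\begin{center}
\begin{tabular}{l|cccc|cc}
 & \multicolumn{4}{c|}{star whose center wins} & \multicolumn{2}{c}{triangle}\\
 & $3$ games & $2$ games & $1$ game & no game & cyclic & transitive\\\hline
with a winner & 8 & 2 & 4 & 6 & 1 & 5\\
bad & 0 & 2 & 0 & 2 & 1 & 1
\end{tabular}
\end{center}
To verify the star columns, note that each player who beats the center is the winner in two of the eight tournaments.
In a bad tournament, the center wins two games or none, and in either case there are two bad completions.
For a triangle, the fourth player is the winner in one tournament, and the top player of a transitive triangle is the winner in four.
A cyclic triangle has one bad completion, in which the fourth player loses all games.
A transitive triangle also has one, in which the fourth player beats exactly the top and the bottom player.

The first row proves (b).
For (c), let $\varphi(g)$ be the sum of $g$ over the tournaments with a winner minus the sum of $g$ over the bad tournaments.
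By the table, $\varphi$ is non-negative on full boxes, and hence on tileable functions.
Since $\varphi(W_i)=8$ and $\varphi(N)=-8$, we get $8\sum_iy_i-8m\geq0$.
\end{proof}

\subsection{Grids}

Lemma~\ref{lem:tournament} says that each copy of $N$ needs a copy of some $W_i$ as a partner.
We now let one copy of a winner box be the partner of several demands, provided these demands have the same color.

A \emph{line} in $\{0,1,2,3\}^d$ is a set of four points that agree in all coordinates but one.
A \emph{grid} consists of a set $S\subseteq\{0,1,2,3\}^d$ of \emph{cells}, a set $\mathcal L$ of lines, and a coloring $\col\colon\mathcal L\to\{1,\dots,c\}$.
An \emph{$m$-load} is a function $y\colon S\times\{1,\dots,c\}\to\N$ with
\[
\sum_{j}y(s,j)=m\quad\text{for all }s\in S,\qquad\qquad
\sum_{s\in\ell\cap S}y(s,\col(\ell))\geq m\quad\text{for all }\ell\in\mathcal L\ .
\]
So every cell distributes $m$ units over the colors, and every line must see $m$ units of its own color.

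We associate a diagram with the grid.
It has $d$ copies of the tournament diagram, and we write $t=(t_1,\dots,t_d)$ for their assignment.
It has one further block with a group $Z_j$ for each color $j$, and we write $z$ for the assignment of this block.
The group $Z_j$ has one chord for each line of color $j$, or a single dummy chord if there is no such line.
For $\ell\in\mathcal L$, let $\zeta_\ell$ be the assignment of $Z_{\col(\ell)}$ that is $1$ on the chord of $\ell$ and $0$ on the others.
For a point $s$ and a line $\ell$ through $s$ in direction $i$, let
\[
W_s(t)\ =\ \prod_{k}W_{s_k}(t_k),\qquad\qquad N_\ell(t)\ =\ N(t_i)\prod_{k\neq i}W_{s_k}(t_k)\ .
\]
The function $N_\ell$ does not depend on the choice of $s\in\ell$.
With $[\,\cdot\,]$ the truth value of a condition, the \emph{function of the grid} is
\[
f(t,z)\ =\ \sum_{s\in S}W_s(t)\ +\ \sum_{\ell\in\mathcal L}N_\ell(t)\cdot\bigl[\,z|_{Z_{\col(\ell)}}=\zeta_\ell\,\bigr]\ .
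\]
The functions $W_s$ and $N_\ell$ have pairwise disjoint supports, so $f$ has values in $\{0,1\}$.
Expanding $N=1-\sum_iW_i$ shows that $f$ is an integer combination of boxes.

\begin{lemma}\label{lem:grid}
For $m\in\N$, the function $m\cdot f$ is tileable if and only if the grid has an $m$-load.
Moreover, given a tiling of $m\cdot f$ by full boxes, the multiplicities $y(s,j)$ of the boxes $W_s(t)\cdot[\,z|_{Z_j}=0\,]$ form an $m$-load.
\end{lemma}

\begin{proof}
Let $y$ be an $m$-load.
For a color $j$ and an assignment $\zeta$ of $Z_j$, let $g_{j,\zeta}=\sum_sy(s,j)W_s+mN_\ell$ if $\zeta=\zeta_\ell$ for a line $\ell$ of color $j$, and $g_{j,\zeta}=\sum_sy(s,j)W_s$ otherwise.
In the first case, we can pair each of the $m$ copies of $N_\ell$ with its own copy of some $W_s$ with $s\in\ell$.
Each such pair is tileable by Lemma~\ref{lem:tournament}(a).
So all $g_{j,\zeta}$ are tileable.
Since $\sum_jy(s,j)=m$, we have
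\begin{equation}\label{eq:split}
m\cdot f(t,z)\ =\ \sum_j\sum_\zeta g_{j,\zeta}(t)\cdot[\,z|_{Z_j}=\zeta\,]\ ,
\end{equation}
which gives a tiling.

Conversely, take a tiling of $m\cdot f$ by full boxes.
Sort the boxes by the group $Z_j$ they fix and the value $\zeta$ they give to it.
This yields an equation~\eqref{eq:split} in which every $g_{j,\zeta}$ is a sum of full boxes on the tournaments.
Setting $z=0$, we get
\[
\sum_jg_{j,0}\ =\ m\sum_{s\in S}W_s\ .
\]
So on a box that occurs in $g_{j,0}$, each of the $d$ tournaments always has a winner.
By Lemma~\ref{lem:tournament}(b), the box is some $W_s$, and $s\in S$.
Hence $g_{j,0}=\sum_sy(s,j)W_s$ and $\sum_jy(s,j)=m$.

Now let $\ell$ be a line with color $j$ and direction $i$.
Evaluate~\eqref{eq:split} at the assignment $z$ that is $\zeta_\ell$ on $Z_j$ and $0$ elsewhere, and subtract the equation for $z=0$.
This gives $g_{j,\zeta_\ell}=g_{j,0}+mN_\ell$.
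For each $k\neq i$, fix a tournament $t_k$ whose winner is the $k$-th coordinate of the points on $\ell$.
Every box in $g_{j,\zeta_\ell}$ then becomes zero or a box in $t_i$.
So the function $mN+\sum_{s\in\ell\cap S}y(s,j)W_{s_i}$ is tileable.
By Lemma~\ref{lem:tournament}(c), $\sum_{s\in\ell\cap S}y(s,j)\geq m$.
\end{proof}

The following grid already answers the question from the introduction.

\begin{example}\label{ex:two}
Let $d=4$ and $c=3$, and let $\mathbf e_i$ be the unit vectors.
There are seven cells, forming two squares that share the origin $\mathbf 0$.
The lines are the eight sides of the squares, with the colors written above the dashes:
\[
\mathbf 0\overset{1}{\text{ --- }}\mathbf e_1\overset{2}{\text{ --- }}\mathbf e_1+\mathbf e_2\overset{3}{\text{ --- }}\mathbf e_2\overset{1}{\text{ --- }}\mathbf 0\ ,\qquad\quad
\mathbf 0\overset{2}{\text{ --- }}\mathbf e_3\overset{1}{\text{ --- }}\mathbf e_3+\mathbf e_4\overset{3}{\text{ --- }}\mathbf e_4\overset{2}{\text{ --- }}\mathbf 0\ .
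\]
Consider an $m$-load and let $v=y(\mathbf 0,1)$.
The cells $\mathbf e_1$ and $\mathbf e_2$ each spend at least $m-v$ on color $1$, so they have at most $v$ left.
Then $\mathbf e_1+\mathbf e_2$ spends at least $m-v$ on each of the colors $2$ and $3$, which implies $v\geq m/2$.
In the same way, the second square gives $y(\mathbf 0,2)\geq m/2$.
Hence every $m$-load has $y(\mathbf 0,1)=m/2$, and $m$ is even.
Conversely, every cell lies on lines of exactly two colors.
For even $m$, splitting $m$ equally between them is an $m$-load.

The diagram has $4\cdot6+8=32$ chords.
By Lemma~\ref{lem:grid} and Proposition~\ref{prop:transfer}, the language $L_f\subseteq a_1^+\cdots a_{64}^+$ is inherently ambiguous and has a linear grammar with exactly two parse trees per word.
\end{example}

\subsection{Proof of Proposition~\ref{prop:simulation}}

By Lemma~\ref{lem:grid}, it suffices to turn a system into a grid that has an $m$-load exactly when the system has an $m$-solution.
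We proceed in two steps.

\paragraph{From equations to clauses.}
Every equation becomes a \emph{source} $u$ with three \emph{ports} $(u,1)$, $(u,2)$, $(u,3)$.
The summands of the equation are placed on its first ports.
A \emph{clause} is a list of at most three ports.
We look for values in $\N$ on the ports such that the ports of each source sum to $m$ and the ports of each clause sum to at least $m$.
There are two kinds of clauses.
For every equation, the ports that hold its summands form a clause.
This forces the remaining ports of the source to be $0$.
For every ordered pair $\pi\neq\pi'$ of ports that hold the same unknown, we take the clause consisting of $\pi$ and the two ports other than $\pi'$ in the source of $\pi'$.
It says that the value of $\pi$ is at least the value of $\pi'$.
So the admissible port values are exactly the $m$-solutions.

\paragraph{From clauses to a grid.}
The grid has five colors.
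It has one coordinate for every source $u$, one for every clause $\kappa$, and one for every \emph{occurrence} $o=(\kappa,i)$, meaning the $i$-th entry of clause $\kappa$.
For every source $u$, the unit vector $\mathbf e_u$ is a cell.
If the occurrence $o=(\kappa,i)$ holds the port $(u,j)$, we add a \emph{wire} consisting of the cells
\[
s_0=\mathbf e_u,\qquad s_1=\mathbf e_u+\mathbf e_o,\qquad s_2=\mathbf e_u+\mathbf e_o+i\,\mathbf e_\kappa,\qquad s_3=\mathbf e_o+i\,\mathbf e_\kappa,\qquad s_4=i\,\mathbf e_\kappa\ .
\]
We add the four lines through consecutive cells of the wire, with colors $j,4,5,4$ in this order.
The only cells with a non-zero $o$-coordinate are $s_1,s_2,s_3$, so each of these lines contains exactly two cells.
For every clause $\kappa$, we also add the line through the origin in direction $\kappa$, with color $5$.
Its cells are the last cells $s_4$ of the wires that lead to $\kappa$.

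Suppose we have admissible port values.
At the cell $\mathbf e_u$, we put the value of port $(u,j)$ on color $j$.
On a wire whose port has value $v$, each of $s_1,\dots,s_4$ puts $m-v$ on the color of the line that leads to it from its predecessor.
It puts $v$ on color $4,5,4,5$, respectively.
Every line of the wire now sees exactly $m$ units of its color, and the line of a clause sees the sum of the values of its ports.
This is an $m$-load.

Conversely, let $y$ be an $m$-load.
The first line of a wire gives $y(s_1,j)\geq m-y(s_0,j)$, and therefore $y(s_1,4)\leq y(s_0,j)$.
Repeating the argument for the other three lines, we get
\[
y(s_4,5)\ \leq\ y(s_3,4)\ \leq\ y(s_2,5)\ \leq\ y(s_1,4)\ \leq\ y(\mathbf e_u,j)\ .
\]
So the values $y(\mathbf e_u,j)$ on the ports $(u,j)$ satisfy all clauses.
At each source they sum to at most $m$, and we raise one of them until the sum is $m$.
This keeps the clauses satisfied, so we have admissible port values.
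\qed

\section{The Empty Spectrum}\label{sec:empty}

We finish the proof of Theorem~\ref{thm:main} with the case $M=\emptyset$.
Let $f$ be the function from Example~\ref{ex:two}, and let $L=L_f^+$.
Every word of $L$ has a unique factorization into words of $L_f$, because these lie in $a_1^+\cdots a_{64}^+$.
So $\chi_L=\sum_{h\geq1}S_f^{\,h}$.
This series is $\Q_+$-algebraic and $\Z$-algebraic, as $S_f$ is.
We show that $m\in\spec(L)$ implies $2^h\mid m$ for all $h$, which is impossible.

Place $h$ copies of the diagram of $f$ side by side, and let $f^{\otimes h}(\xi_1,\dots,\xi_h)=f(\xi_1)\cdots f(\xi_h)$.
Chords from different copies do not cross, so a full box of the large diagram is a product of $h$ full boxes.
Take a grammar for $m\cdot\chi_L$.
Apply the triple construction~\cite{BPS61} with a deterministic automaton for $(a_1^+\cdots a_{64}^+)^h$, and mark each letter with the number of the factor it belongs to.
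This preserves the number of parse trees, so the resulting grammar has the series $S_{m\cdot f^{\otimes h}}$.
By Proposition~\ref{prop:transfer}, $m\cdot f^{\otimes h}$ is tileable.
It remains to prove the following, where $f^{\otimes0}=1$.

\begin{lemma}
If $h\geq1$ and $m\cdot f^{\otimes h}$ is tileable, then $m$ is even and $\frac m2\cdot f^{\otimes(h-1)}$ is tileable.
\end{lemma}

\begin{proof}
Let $b$ be the full box $W_{\mathbf 0}(t)\cdot[\,z|_{Z_1}=0\,]$.
By Lemma~\ref{lem:grid} and Example~\ref{ex:two}, every tiling of $k\cdot f$ by full boxes uses $b$ exactly $k/2$ times, for all $k\in\N$.
Take a tiling of $m\cdot f^{\otimes h}$ by full boxes.
Keep the boxes whose first factor is $b$, remove this factor, and let $g$ be the sum of the remaining boxes.
Fix an assignment $\xi$ of the last $h-1$ copies.
The first factors of the boxes whose other factors contain $\xi$ form a tiling of $k\cdot f$ with $k=m\cdot f^{\otimes(h-1)}(\xi)$.
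Hence $g(\xi)=\frac m2\cdot f^{\otimes(h-1)}(\xi)$.
The function $g$ is tileable and integer-valued, and $f^{\otimes(h-1)}$ takes the value $1$.
The lemma follows.
\end{proof}

\section{Real Weights}\label{sec:reals}

We prove Theorem~\ref{thm:reals}.
We use Reutenauer's result~\cite{Reutenauer77}, see also~\cite[Chapter~7]{BR11}: there is a series $R\colon\Sigma^*\to\Q_+$ that is computed by a finite weighted automaton over $\R_+$, but by no finite weighted automaton over $\Q_+$.
The idea is to give the grammar a second task that takes up all of its additional power.
With fresh letters $\#$ and $\$$, define
\[
F(w\,\#\,\$^{|w|})\ =\ R(w)\qquad\text{for }w\in\Sigma^*,
\]
and let $F$ vanish on all other words.
The series $F$ has values in $\Q_+$.
It is $\R_+$-algebraic: turn a transition from $p$ to $q$ on letter $a$ into the rule $p\to a\,q\,\$$, a final weight into a rule $p\to\#$, and an initial weight into a start rule.

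Suppose $F$ is the series of a $\Q_+$-weighted grammar.
We may assume that every non-terminal occurs in some parse tree.
There is no cancellation, so every generated word has the form $w\,\#\,\$^{|w|}$.
Fix a non-terminal $X$ and one context in which it occurs.
The context determines whether the words derived from $X$ contain $\#$.
If they do not, then they lie on one side of $\#$, and the context also determines their length.
Such an $X$ derives finitely many words, each with finitely many trees.
We substitute these words for $X$, with their total weights.

What remains is a $\Q_+$-weighted grammar for $F$ with rules $X\to uYv$ and $X\to u\#v$, where $u\in\Sigma^*$ and $v\in\$^*$.
We delete $\#$ and $\$$ from all rules, adding the weights of rules that become equal.
The result is right-linear.
Its parse trees for $w$ come from the parse trees for $w\,\#\,\$^{|w|}$, so there are finitely many of them and their total weight is $R(w)$.
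In particular, the chain rules form no cycle and can be eliminated with finite sums and products.
We obtain a weighted automaton for $R$ over $\Q_+$, a contradiction.
\qed

\section{Conclusion}

We showed that the Fatou property fails for algebraic series over the non-negative semirings, and we determined the sets of constant multiplicities with which a language can be generated.
Two ingredients may be useful elsewhere.
The first is the transfer between grammars and tilings.
It preserves multiplicities exactly, so it turns questions about ambiguity into finite integer programs.
The second is that the restriction to non-crossing chords is mild, since these programs can still express arbitrary exact cover constraints.

Our method relies on the absence of cancellation.
It does not decide whether $\Q$ is a Fatou extension of $\Z$ for algebraic series in non-commuting variables, and we leave this question open.

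\end{document}
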